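\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ootp}{Outline of the proof}
\newtheorem*{oftp}{Organization of this paper}
\newtheorem*{nota}{Notations}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\V}{\mathbb{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\B}{\mathfrak{B}}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ex}{ex}
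\DeclareMathOperator{\Spf}{Spf}

\title[Local modularity of horizontal curves]{Local modularity of horizontal curves on Rapoport--Zink spaces for spinor groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a functional equation, under the Fourier transform, for the intersection numbers of an arbitrary horizontal curve with the special divisors on a basic Rapoport--Zink space for a spinor similitude group. This extends the local modularity theorem of Li and Zhang from vertical curves to curves flat over $\Zp$. The correction term is an explicit integral over the \'etale lattice of the curve. We show that each curve defines an extension of two Weil representations of $\Mp_2(\Qp)$, in which its intersection function is a spherical vector. We also treat non-hyperspecial levels, and express all intersection numbers of a one-cycle through those with the divisors of hyperspecial type.
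\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the local part of Kudla's program for $\GSpin(n-2,2)$. The generating series of special divisors on integral models of these Shimura varieties is modular \cite{HMP}. Locally, one takes a curve $Y$ in the basic Rapoport--Zink space and considers the function $x\mapsto Y\cdot\cZ(x)$ on the quadratic space of special quasi-endomorphisms. It is supported on vectors of integral length. Its invariance under $\SL_2(\Zp)$ therefore amounts to one equation for its Fourier transform.

Li and Zhang proved this equation when $Y$ lies in the reduced locus, using the Bruhat--Tits stratification. This \emph{local modularity} is a main geometric input in their proofs of the Kudla--Rapoport conjecture \cite{LZ1} and its orthogonal analogue \cite{LZ2}. For a curve flat over $\Zp$ the equation is false, since the function is unbounded and its Fourier transform is bounded. The horizontal curves occurring in \cite{LZ1,LZ2} are quasi-canonical liftings, and they are treated separately through the work of Gross \cite{Gr}.

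The curves relevant to the arithmetic Gan--Gross--Prasad (GGP) conjecture are not of this kind in general. In the minuscule case, the intersection lies in one closed Bruhat--Tits stratum. It was computed by Li--Zhu \cite{LZhu} and He--Li--Zhu \cite{HLZ}, and by Oki \cite{Ok} at almost self-dual level. Beyond that case, Zhang's proof of the unitary arithmetic fundamental lemma \cite{Zh} uses global modularity in place of a local statement.

We find and prove the local statement for every horizontal curve. No complex multiplication is assumed, and the ramification is arbitrary.

\subsection{The functional equation}\label{i1}

Let $p>2$, let $W=W(\overline{\mathbb{F}}_p)$, and let $C$ be the completed algebraic closure of $W[1/p]$, with valuation $v(p)=1$. Fix a self-dual quadratic $\Zp$-lattice of rank $n\geq3$. Let $\N$ be the quotient by $p^{\mathbb{Z}}$ of the basic Rapoport--Zink space for its spinor similitude group \cite{HP}. Let $(\V,Q)$ be the space of special quasi-endomorphisms, and let $\cZ(x)\subset\N$ be the locus where $x\in\V$ is an endomorphism.

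A \emph{horizontal curve} is a point $z\in\N(\cO_K)$, where $K\subset C$ is finite over $W[1/p]$. Define
\[
\ell_z(x):=\sup\{r\geq0\mid z\bmod p^r\text{ lies in }\cZ(x)\}\in[0,\infty].
\]
The intersection number of $z$ and $\cZ(x)$ is $[K:W[1/p]]\,\ell_z(x)$.

Let $X$ be the Fargues--Fontaine curve of $C$, with its point $\infty$. The \'etale realization of $z$ is a self-dual lattice $T_z$ in a quadratic space $V_z$. It comes with an isometry $V_z\otimes\cO_X\cong\V\otimes\cO_X$ away from $\infty$. We can thus pair $x\in\V$ with $y\in V_z$, and we obtain $[x,y]\in H^0(X,\cO(\infty))$. A generator of $\Zp(1)$ gives an exact sequence
\[
0\to\Zp\to H^0(X,\cO(\infty))\xrightarrow{\ \ex\ }1+\mathfrak{m}_C\to0,
\]
in which $\Qp$ maps onto $\mu_{p^\infty}$. Fix a character $\psi\colon\Qp\to\mathbb{C}^\times$ with kernel $\Zp$. For $u\in H^0(X,\cO(\infty))\setminus\Qp$ put
\[
\kappa(u):=\sum_{\lambda\in\Qp/\Zp}\psi(\lambda)\max\Big\{0,\ v\big(\ex(u)-\ex(\lambda)\big)-\frac1{p-1}\Big\}.
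\]
At most one term is non-zero.

\begin{thm}[Theorem \ref{main}]\label{A}
For every horizontal curve $z$, the function $\ell_z$ is square integrable with compact support. For all $x\in\V$ outside the proper subspace $\V\cap V_z$, we have
\[
\ell_z(x)+\widehat{\ell_z}(x)=\int_{T_z}\kappa([x,y])\,dy.
\]
\end{thm}

The equation of Li and Zhang has the same form, with zero on the right. Here the left side is defined by the integral model. The right side uses only the generic fiber, and it is linear in the characteristic function $1_{T_z}$.

\subsection{An extension of Weil representations}\label{i2}

The correction term can be explained by representation theory. For $\phi\in\cS(V_z)$ put
\[
R_z\phi(x):=\int_{V_z}\widehat\phi(-y)\,\kappa([x,y])\,dy.
\]
Let $\cW_z$ be the space of pairs $(\xi,\phi)$, where $\phi\in\cS(V_z)$ and $\xi\in L^1(\V)$ has compact support, such that $\xi-R_z\phi$ is invariant under translation by some lattice. Write $n(b)$, $m(a)$ and $w$ for the standard unipotent, diagonal and Weyl elements of $\Mp_2(\Qp)$.

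\begin{thm}[Theorems \ref{four} and \ref{ext}]\label{B}
Let $z$ be a horizontal curve.
\begin{enumerate}
\item[(i)] The operator $R_z$ commutes with the Fourier transforms.
\item[(ii)] There is a representation of $\Mp_2(\Qp)$ on $\cW_z$ with
\[
n(b)(\xi,\phi)=(\psi(bQ)\xi,\psi(bQ)\phi),\qquad
w(\xi,\phi)=(R_z\widehat\phi-\widehat\xi,\widehat\phi).
\]
It is an extension of Weil representations
\[
0\to\cS(\V)\to\cW_z\to\cS(V_z)\to0.
\]
\item[(iii)] The pair $(\ell_z,1_{T_z})$ lies in $\cW_z$ and is fixed by $\SL_2(\Zp)$.
\end{enumerate}
\end{thm}

Thus vertical curves give spherical vectors in $\cS(\V)$, and a horizontal curve gives a spherical lift of $1_{T_z}$. The representation $\cW_z$ is the same for all Hecke translates of $z$.

\subsection{Application to arithmetic intersection}

A \emph{one-cycle} is a finite linear combination $Y$ of horizontal curves and of projective curves in $\N^{\mathrm{red}}$. Put $\Int_Y(x):=Y\cdot\cZ(x)$. If the horizontal part of $\Int_Y$ is $\sum_zm_z\ell_z$, put $\Theta_Y:=\sum_zm_zR_z1_{T_z}$. Let $\Int_Y^0$ be the restriction of $\Int_Y$ to $Q^{-1}(\Zp^\times)$, extended by zero. Let $P$ be multiplication by the characteristic function of $Q^{-1}(p\Zp)$, and let $\cF$ be the Fourier transform.

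\begin{thm}[Theorems \ref{level} and \ref{cycle}]\label{C}
\begin{enumerate}
\item[(i)] A vector-valued form of Theorem \ref{A} holds on every non-degenerate special cycle of $\N$. This includes the Rapoport--Zink spaces of almost self-dual level.
\item[(ii)] For every one-cycle $Y$ we have $\Int_Y+\widehat{\Int_Y}=\Theta_Y$.
\item[(iii)] In $L^2(\V)$ we have
\[
\Int_Y=\Int_Y^0+\sum_{k\geq0}(-P\cF)^kP\big(\Theta_Y-\cF\Int_Y^0\big).
\]
\end{enumerate}
\end{thm}

\begin{rem}
The divisor $\cZ(x)$ is a Rapoport--Zink space of hyperspecial level if $v(Q(x))=0$, and of almost self-dual level if $v(Q(x))=1$ \cite{Ok}. The GGP intersection number of $g$ is the intersection of $\cZ(x)$ with the derived fixed locus of $g$. Whenever that locus is represented by a one-cycle, (iii) reduces the almost self-dual numbers to the hyperspecial ones and the generic fiber. We do not evaluate the hyperspecial numbers, and we do not prove an arithmetic fundamental lemma here.
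\end{rem}

\begin{ootp}
The sum of $V_z\otimes\cO_X$ and $\V\otimes\cO_X$ is a vector bundle of degree one. By Scholze--Weinstein \cite{SW1}, each lattice in either space defines a one-dimensional $p$-divisible group, and all these groups have the same universal cover. Jensen's formula identifies $\kappa([x,y])$ with both partial Fourier transforms of the valuation on this cover. This gives Theorem \ref{B} (i). The argument is related to the computation of Hodge--Tate valuations by Fargues \cite{Fa}, and to Poonen's duality for additive power series \cite{Po}.

To reach the integral model, we add a hyperbolic plane and construct a smooth formal curve through $z$ in the larger Rapoport--Zink space. It is a mixed characteristic version of Artin's families of supersingular K3 surfaces \cite{Ar}, the twistor lines of \cite{BL}. It shows that $R_z1_{T_z}-\ell_z$ is invariant under the vertex lattice of the reduction of $z$. An uncertainty principle, as in \cite{LZ1}, then gives Theorem \ref{A}. Finally, we prove Theorem \ref{B} (ii) by showing that $R_z$ satisfies the relations of a modular symbol.
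\end{ootp}

\begin{oftp}
Section \ref{prel} lists the known results that we use. Section \ref{kernel} studies the kernel $\kappa([x,y])$. Section \ref{twist} constructs the formal curve and proves Theorem \ref{A}. Sections \ref{weil} and \ref{arith} complete the proofs of Theorems \ref{B} and \ref{C}.
\end{oftp}

\begin{nota}
\begin{itemize}
\item \textbf{Quadratic spaces.} We put $[x,y]=Q(x+y)-Q(x)-Q(y)$. The dual of a lattice $M$ is $M^\vee$.
\item \textbf{Fourier transform.} We put $\widehat\phi(x)=\int\phi(y)\psi([x,y])\,dy$ for the self-dual measure, and $\check\phi(x)=\widehat\phi(-x)$. Schwartz functions and distributions are denoted by $\cS$ and $\cS'$.
\item \textbf{Frobenius.} We put $k=\overline{\mathbb{F}}_p$. We write $\Phi$ for the Frobenius of $\V\otimes W$ fixing $\V$.
\end{itemize}
\end{nota}

\section{Preliminaries}\label{prel}

\subsection{Rapoport--Zink spaces and special divisors}

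The formal scheme $\N$ is formally smooth of relative dimension $n-2$ over $W$. The group $\SO(\V)$ acts on it, and $g\cZ(x)=\cZ(gx)$. The spaces $\V$ and $V_z$ have the same dimension and discriminant, and opposite Hasse invariants. In particular, $\V$ contains no self-dual lattice.

A \emph{special lattice} is a self-dual $W$-lattice $L\subset\V\otimes W$ such that $(L+\Phi L)/L$ has length one. We put $L^{(i)}=L+\dots+\Phi^iL$. A \emph{vertex lattice} is a lattice $\Lambda\subset\V$ with $p\Lambda\subset\Lambda^\vee\subset\Lambda$.

\begin{prop}[{\cite[5.2.2, 5.3.1, 6.2.2, 6.3.1]{HP}}]\label{hp}
\begin{enumerate}
\item[(i)] The set $\N(k)$ is the set of special lattices. We have $L\in\cZ(x)$ if and only if $x\in L$.
\item[(ii)] Let $d\geq1$ be minimal such that $L^{(d)}$ is $\Phi$-stable. Then $L^{(i)}/L^{(i-1)}$ has length one for $1\le i\le d$, and $L^{(d)}=\Lambda_W$ for a vertex lattice $\Lambda$ with $\Lambda^\vee=L\cap\V$. The quadratic space $(\Lambda/\Lambda^\vee,pQ)$ is non-split of dimension $2d$.
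\item[(iii)] For a vertex lattice $\Lambda$, the map $L\mapsto L/\Lambda_W^\vee$ identifies the closed subvariety $\{L\subset\Lambda_W\}$ of $\N^{\mathrm{red}}$ with a closed subvariety of the Grassmannian of $\Lambda_W/\Lambda_W^\vee$.
\end{enumerate}
\end{prop}

Let $\mathbb{H}=\Zp e\oplus\Zp f$, with $Q(e)=Q(f)=0$ and $[e,f]=1$. Adding $\mathbb{H}$ to the given lattice, we obtain $\N^\sharp$ and $\V^\sharp=\V\oplus\mathbb{H}[1/p]$.

\begin{prop}[{\cite[Proposition 5.16]{MP}, \cite[\S4]{LZ2}}]\label{div}
\begin{enumerate}
\item[(i)] For $x\neq0$, the locus $\cZ(x)$ is a Cartier divisor. It is formally smooth over $W$ at each of its points $L$ with $x\notin p(L+\Phi L)$.
\item[(ii)] We have $\N=\cZ(e)\cap\cZ(f)$ in $\N^\sharp$, by $L\mapsto L\oplus\mathbb{H}_W$ on points. For $x\in\V$ and $x'\in\mathbb{H}$, the locus $\cZ(x+x')$ restricts to $\cZ(x)$ on $\N$.
\end{enumerate}
\end{prop}

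The next result is used only in Theorem \ref{cycle}.

\begin{prop}[{\cite[\S7]{LZ2}}]\label{vert}
For a projective curve $Y\subset\N^{\mathrm{red}}$, the function $\Int_Y$ extends to an element of $\cS(\V)$, and $\widehat{\Int_Y}=-\Int_Y$.
\end{prop}

\subsection{Shtukas}\label{sht}

The space $\N$ is the integral local Shimura variety for the special orthogonal group; see \cite[Definition 25.1.1]{SW2} and \cite{PR1,PR2}. Explicitly, its $v$-sheaf classifies shtukas $\cP$ of rank $n$ with a perfect quadratic form, with one leg of relative position $(1,0,\dots,0,-1)$, and with an isometric framing by $\V$. The framing determines the orientation. The shtuka $\cP$ is a direct summand of the endomorphism shtuka of the Kuga--Satake $p$-divisible group. The embedding $\N\subset\N^\sharp$ adds the trivial shtuka $\mathbb{H}$. Passing to $v$-sheaves is fully faithful on flat normal formal schemes locally formally of finite type over $W$, and on smooth rigid spaces over $C$ \cite[18.4.1, 10.2.3]{SW2}.

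A point of the generic fiber with values in a perfectoid space $S$ over $C$ gives a local system $T$ of self-dual lattices, with an isometry $T\otimes\cO\cong\V\otimes\cO$ on $X_S\setminus\infty$ of the same relative position \cite[\S23.3]{SW2}. The sections in $T$ have at most simple poles. Their polar parts generate a line subbundle of $\V\otimes\cO(\infty)|_\infty$. An $\cO_C$-point lies in $\cZ(x)$ if and only if $x\in T$, by \cite[Theorem B]{SW1}.

\subsection{One-dimensional $p$-divisible groups}\label{pdiv}

From now on we fix a horizontal curve $z$, and omit it from $T_z$, $V_z$ and $R_z$. Put
\[
\cH:=V\otimes\cO_X+\V\otimes\cO_X,\qquad H:=H^0(X,\cH).
\]
Both summands have colength one in $\cH$. Pairing with an element of $V$ or of $\V$ defines a map $\cH\to\cO(\infty)$.

We use the following facts from \cite[Theorems A and B, \S5.1]{SW1} and \cite[15.2.3]{SW2}.
\begin{itemize}
\item The category of $p$-divisible groups over $\cO_C$ is equivalent to that of inclusions $M\otimes\cO_X\subset\mathcal{E}$ of vector bundles, with $M$ finite free over $\Zp$ and with cokernel a $C$-vector space at $\infty$. Here $M$ is the Tate module and the cokernel is the rational Lie algebra. The group $\mu_{p^\infty}$ corresponds to $\cO\subset\cO(\infty)$.
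\item The generic fiber of the universal cover is $S\mapsto H^0(X_S,\mathcal{E})$.
\item An isomorphism between two bundles $\mathcal{E}$ comes from a quasi-isogeny over $\cO_C/p$.
\end{itemize}

Hence a lattice $M$ in $V$ or in $\V$ defines a one-dimensional $p$-divisible group $G_M$ with $G_M(\cO_C)=H/M$. The height $h$ of its connected part $G_M^0$, and the universal cover $H^0\subset H$ of $G_M^0$, do not depend on $M$. We have $H=H^0+V=H^0+\V$.

Choose a coordinate $t$ on the formal group $G_M^0$. For $g\in G_M(\cO_C)$, put $v_M(g)=v(t(g))$ if $g\in G_M^0$, and $v_M(g)=0$ otherwise. We also regard $v_M$ as a function on $H$. It satisfies $v_M(g\pm g')\geq\min\{v_M(g),v_M(g')\}$.

The series $[p](t)=pt+O(t^2)$ has Weierstrass degree $p^h$. So there is $\delta>0$ such that, for $g\in G_M^0(\cO_C)$,
\begin{gather}
v_M(pg)\geq\min\{v_M(g)+1,\,2v_M(g)\},\label{e1}\\
v_M(pg)=p^hv_M(g)\ \text{ if }v_M(g)<\delta,\qquad v_M(pg)=v_M(g)+1\ \text{ if }v_M(g)>1,\label{e2}\\
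v_M(p^ig)=\sum_{a\in G_M^0[p^i]}v_M(g+a).\label{e3}
\end{gather}

\section{The kernel and the Fourier transform}\label{kernel}

The map $(x,y)\mapsto\log\ex([x,y])$ is the polar part of $[x,y]$. It is a non-zero $\Qp$-bilinear map $\V\times V\to C$. Since $|\kappa(u)|\le\max\{0,v(\log\ex(u))\}$, the kernel $\kappa([x,y])$ is locally square integrable on $\V\times V$. Hence $R\phi$ is locally square integrable.

\begin{prop}\label{jensen}
Let $M\subset V$ be a lattice and $u\in H\setminus V$. Then
\[
v_M(u)=\vol(M)\int_{M^\vee}\kappa([u,y])\,dy.
\]
The same holds with $\V$ in place of $V$.
\end{prop}

\begin{proof}
For $r\geq0$, define a function on the torsion group $V/M$ by
\[
F_r(a)=\max\{v_M(u-a)-r,0\}.
\]
By \eqref{e1} and \eqref{e2}, the points of $G_M^0$ of order $p^i$ have valuation $O(p^{-hi})$. There are at most $p^{hi}$ of them. Hence $F_r$ has finite support for $r>0$, the function $F_0$ is square summable, and $F_r\to F_0$ in $\ell^2$. We claim that, for almost every $y\in M^\vee$,
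\begin{equation}\label{claim}
\sum_{a\in V/M}F_r(a)\psi([a,y])=\kappa([u,y])\quad\text{for all small rational }r>0.
\end{equation}
By Plancherel's theorem, the $F_0(a)$ are then the Fourier coefficients of $y\mapsto\kappa([u,y])$ on $M^\vee$. The case $a=0$ is the assertion.

Translating $u$ by an element of $V$ multiplies both sides of \eqref{claim} by the same root of unity. So we may assume $u\in H^0$. The map $\chi=\ex([\,\cdot\,,y])$ is a homomorphism $G_M\to\mu_{p^\infty}$. Outside a null set of $y$, it is non-trivial on $G_M^0$. Then $\log\chi$ is a non-zero multiple of the logarithm of $G_M^0$. Thus, for $\zeta\in\mu_{p^\infty}$, the zeros of $\chi-\zeta$ are simple and are torsion points.

Take $r$ so small that the closed disc $D=\{v_M\geq r\}$ contains $u$, and $\chi(D)\supset\mu_p$. Let $r'>0$ be the Gauss valuation of $\chi-1$ on $D$. Let $A$ be the finite group of $\lambda\in\Qp/\Zp$ with $v(\ex(\lambda)-1)\geq r'$. It contains $p^{-1}\Zp/\Zp$, and it contains $[a,y]$ for every torsion point $a\in D$. For $\lambda\in A$, the function $\chi-\ex(\lambda)$ also has Gauss valuation $r'$. Weierstrass preparation on $D$ gives
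\[
v(\chi(u)-\ex(\lambda))-r'=\sum_{[a,y]=\lambda}F_r(a).
\]
Multiply by $\psi(\lambda)$ and sum over $A$. On the right we obtain the sum in \eqref{claim}.

On the left, consider a coset of $p^{-1}\Zp/\Zp$. The valuations $v(\chi(u)-\ex(\lambda))$ are all equal on it, unless one of them exceeds $1/(p-1)$. In that case all the others equal $1/(p-1)$. Any $\lambda$ with valuation exceeding $1/(p-1)$ belongs to $A$. The sum is therefore $\kappa([u,y])$.
\end{proof}

Since $\check1_{b+M}=\vol(M)\psi(-[b,\cdot\,])1_{M^\vee}$, we obtain
\begin{equation}\label{coset}
R1_{b+M}(x)=v_M(x-b)\qquad(b\in V,\ M\subset V,\ x\in\V\setminus V).
\end{equation}

\begin{lem}\label{norm}
Let $M$ be a lattice in $V$ or in $\V$. For $u\in H^0$ put $\widetilde v_M(u)=\lim_ip^{hi}v_M(p^{-i}u)$.
\begin{enumerate}
\item[(i)] The function $\widetilde v_M^{\,-1/h}$ is a $\Qp$-norm on $H^0$.
\item[(ii)] For $u\in H^0\setminus M$, the value $v_M(u)$ is the mean of $\widetilde v_M$ over $u+(M\cap H^0)$.
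\item[(iii)] Up to a positive factor, $\widetilde v_M$ does not depend on $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(i), (ii): Let $u\notin M$. By \eqref{e1}, for large $i$ all $p^i$-th roots of $u$ in $G_M^0$ have valuation less than $\delta$. By \eqref{e2}, the sequence defining $\widetilde v_M$ is then stationary, uniformly on $u+(M\cap H^0)$. Now (ii) follows from \eqref{e3}. Moreover, $\widetilde v_M(pu)=p^h\widetilde v_M(u)$, so $0<\widetilde v_M<\infty$ away from zero. The ultrametric inequality and the invariance under $\Zp^\times$ are inherited from $v_M$.

(iii): For two lattices $M$ and $M'$, the identity of $\cH$ comes from a quasi-isogeny modulo $p$. A multiple by some $p^j$ is an isogeny. On the connected parts it is a power series over $\cO_C/p$ of finite Weierstrass degree $d'$. Such a series multiplies small valuations by $d'$. Hence $\widetilde v_{M'}(p^ju)=d'\,\widetilde v_M(u)$.
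\end{proof}

Put $\widetilde v=\widetilde v_T$. Let $U=\V\oplus V$, with the quadratic form $Q(x)-Q(y)$. Let $U^0$ be the subspace of pairs with $x-y\in H^0$.

\begin{thm}\label{four}
\begin{enumerate}
\item[(i)] For a suitable Haar measure $du$ on $U^0$, the kernel of $R\colon\cS(V)\to\cS'(\V)$ is the measure $\widetilde v(x-y)\,du$.
\item[(ii)] For $\phi\in\cS(V)$ we have $\widehat{R\phi}=R\widehat\phi$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\langle\phi',\phi\rangle=\iint\phi'(x)\phi(y)\kappa([x,y])\,dx\,dy$.

(i): The projection $U^0\to\V$ is surjective with kernel $V\cap H^0$. By \eqref{coset} and Lemma \ref{norm}, the value $R1_{b+M}(x)$ is the integral of $\widetilde v(x-y)$ over the $y\in b+M$ with $(x,y)\in U^0$, up to a positive factor depending only on $M$. Thus
\[
\langle\phi',\check\phi\rangle=c_M\int_{U^0}\phi'(x)\phi(y)\,\widetilde v(x-y)\,du
\]
for all $\phi'\in\cS(\V)$ and all $M$-invariant $\phi$. An $M$-invariant function is invariant under smaller lattices, so $c_M$ is independent of $M$.

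(ii): Exchange the roles of $V$ and $\V$ in this argument. It shows that $\langle\check\phi',\phi\rangle$ is a positive multiple of the same integral. Hence $\langle\check\phi',\phi\rangle=c\langle\phi',\check\phi\rangle$ for a constant $c>0$. Applying this twice and using $[-x,y]=[x,-y]$, we obtain $c^2=1$. Therefore $\langle\widehat{\phi'},\check\phi\rangle=\langle\phi',\phi\rangle$, which is the assertion.
\end{proof}

\section{Horizontal curves on the Rapoport--Zink space}\label{twist}

Let $L$ be the special lattice of the reduction $\bar z$, and let $\Lambda$ and $d$ be as in Proposition \ref{hp} (ii). The set where $\ell_z>0$ is $\Lambda^\vee$. For $a\in\V\otimes W$, define the Eichler transformation $E_a$ by
\[
E_ae=e,\qquad E_ax=x-[a,x]e\quad(x\in\V),\qquad E_af=f+a-Q(a)e.
\]
We have $E_aE_{a'}=E_{a+a'}$. In this way $\V$ acts on $\N^\sharp$.

\subsection{The isotropic special divisor}

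Let $\cZ$ be the open formal subscheme $\cZ(e)\setminus\cZ(p^{-1}e)$ of $\cZ(e)$. It contains $\N$ and is stable under $\V$.

\begin{prop}\label{retr}
\begin{enumerate}
\item[(i)] The formal scheme $\cZ$ is formally smooth over $W$ of relative dimension $n-1$.
\item[(ii)] There is a $\V$-invariant retraction $\rho\colon\cZ\to\N$. On special lattices and on \'etale lattices it is given by passing to $e^\perp/e$.
\end{enumerate}
\end{prop}

\begin{proof}
(i): Suppose that $L'\in\cZ(k)$ and $p^{-1}e\in L'+\Phi L'$. Then
\[
L'+\Phi L'=L'+Wp^{-1}e=\Phi L'+Wp^{-1}e,
\]
so this lattice is $\Phi$-stable. By Proposition \ref{hp} (ii), $p^{-1}e$ gives a non-zero isotropic vector in a non-split plane, which is impossible. Now apply Proposition \ref{div} (i).

(ii): Consider the shtuka $\cP$ at a perfectoid point of $\cZ$. The endomorphism $e$ is a Frobenius invariant isotropic section of $\cP$. It is not divisible by $p$ at any point of $\cZ^{\mathrm{red}}$. As an endomorphism of the Breuil--Kisin--Fargues module, it is therefore non-zero modulo every maximal ideal. So $e$ spans a subbundle of $\cP$. In particular it is primitive in the \'etale lattice. The quotient $e^\perp/e$ is an orthogonal shtuka framed by $\V$.

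We check its relative position at a geometric point. At the leg, $\cP$ gives two self-dual lattices $P_1,P_2$ over a discrete valuation ring, and $P_1/(P_1\cap P_2)$ has length one. The corresponding length for $e^\perp/e$ is then at most one. If it were zero, $e^\perp/e$ would have no leg. It would come from a self-dual $\Zp$-lattice, which the framing would embed in $\V$. This is impossible, so the relative position is $(1,0,\dots,0,-1)$.

We obtain a map of $v$-sheaves, and by (i) it comes from a morphism $\rho$. It is the identity on $\N$. It is $\V$-invariant because $E_x$ acts trivially on $e^\perp/e$.
\end{proof}

Let $\cZ'\subset\cZ$ be the open locus where the differential of $\rho$ is surjective. It is $\V$-stable, and it contains $\N$ because $\rho$ is a retraction. Put
\[
\B:=\cZ'\times_{\N,z}\Spf\cO_K.
\]
This is formally smooth of relative dimension one over $\cO_K$, with an action of $\V$. By Proposition \ref{div} (ii), the pullback of $\cZ(f)$ to $\B$ is the section $z$.

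\begin{prop}\label{curve}
The connected component $\B^0$ of $\B$ through $z$ is a smooth $p$-adic formal curve with irreducible special fiber. It contains $E_xz$ for all $x\in\Lambda$.
\end{prop}

\begin{proof}
Let $A$ be the kernel of the homomorphism of vector groups
\[
\Phi-1\colon\Lambda_W/L\to\Lambda_W/L^{(1)}.
\]
These groups have dimensions $d$ and $d-1$, so $\dim A\geq1$. Suppose that an element of $A$ is represented by $a\in L^{(i)}\setminus L^{(i-1)}$ with $1\le i<d$. Then $L^{(i+1)}=L^{(i)}+W\Phi a=L^{(i)}$, a contradiction. Hence $A(k)$ injects into the line $\Lambda_W/L^{(d-1)}$. The identity component already maps onto this line, so $A$ is an irreducible curve.

For $a\in A(k)$ put $L_a=E_a(L\oplus\mathbb{H}_W)$. This does not depend on the representative of $a$ in $\Lambda_W$. Write $\Phi a-a=l-l'$ with $l\in L$ and $l'\in\Phi L$, and put $a_1=a+l=\Phi a+l'$. Then
\[
L_a=E_{a_1}(L\oplus\mathbb{H}_W),\qquad\Phi L_a=E_{a_1}(\Phi L\oplus\mathbb{H}_W).
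\]
So $L_a$ is special. It lies in $\cZ$, and $\rho(L_a)=L$.

Each $L_a$ is contained in $\Lambda^\sharp_W$, where $\Lambda^\sharp=\Lambda\oplus\Zp p^{-1}e\oplus\Zp f$ is a vertex lattice. The action of $E_a$ on $\Lambda^\sharp_W/\Lambda_W^{\sharp\vee}$ is polynomial in the class of $a$ in $\Lambda_W/\Lambda_W^\vee$. By Proposition \ref{hp} (iii), the map $a\mapsto L_a$ is a morphism on the reduced curve. It is not constant, since $f\in L_a$ only for $a=0$.

The part of its image lying in $\cZ'$ is therefore irreducible of dimension one. It lies in $\B$ and contains $L_x=E_x\bar z$ for every $x\in\Lambda$. Finally, the special fiber of $\B^0$ is a connected regular formal scheme of dimension one, and its reduced locus also has dimension one. So it is a smooth irreducible curve.
\end{proof}

\subsection{The generic fiber of the curve}

\begin{prop}\label{jmap}
There is a morphism of rigid spaces $j\colon\B_C^{\mathrm{rig}}\to G_T^{\mathrm{rig}}$ such that $j(E_xz')=j(z')+x$ for $x\in\V$. On $C$-points we have $j^{-1}(0)=\{z\}$.
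\end{prop}

\begin{proof}
Let $T^\sharp$ be the local system at a point with values in a perfectoid space $S$. The vector $e$ is primitive in $T^\sharp$, and $(T^\sharp\cap e^\perp)/\Zp e=T$. Pro-\'etale locally, choose $f'\in T^\sharp$ with $[f',e]=1$. Write
\[
f'=f+u+ce,
\]
where $u$ and $c$ are sections of $\V\otimes\cO(\infty)$ and $\cO(\infty)$. Then $u$ is well defined modulo $T$.

The polar parts of $T^\sharp$ generate a line bundle. Its projection to $\V\otimes\cO(\infty)|_\infty$ is locally cyclic, and contains the line subbundle generated by the polar parts of $T$. So the two are equal. This means $u\in H^0(X_S,\cH)$. The class of $u$ modulo $T$ defines $j$, by Sections \ref{sht} and \ref{pdiv}.

The transformation $E_x$ replaces $u$ by $u+x$, and clearly $j(z)=0$. Conversely, if $j(z')=0$, we can choose $f'=f+ce$. Then $c=Q(f')\in\Zp$, so $f\in T^\sharp$. Hence $z'\in\cZ(f)$, that is, $z'=z$.
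\end{proof}

\begin{prop}\label{trunc}
There is $s>0$ such that $v_T\geq s$ on $\Lambda$, and $\ell_z=\max\{v_T-s,0\}$ on $\V$.
\end{prop}

\begin{proof}
The generic fiber of $\B^0$ is geometrically connected, so $j$ maps it to $G_T^0$. Let $s$ be the Gauss valuation of $t\circ j$ at the generic point of the special fiber. It is attained at some $C$-point, so $s>0$.

The function $t\circ j$ vanishes only at $z$, say to order $m\geq1$. A local equation of $\cZ(f)$ is a coordinate on the residue disc of $\bar z$. Weierstrass preparation on each residue disc gives
\begin{equation}\label{disc}
v_T(j(z'))=s+m\,\ell_{z'}(f)\qquad(z'\in\B^0(\cO_C)).
\end{equation}
For any $x\in\V$ we have
\[
\ell_{E_xz}(f)=\ell_z(f-x-Q(x)e)=\ell_z(x).
\]
The last equality is Proposition \ref{div} (ii) if $Q(x)\in\Zp$, and both sides vanish otherwise. By Proposition \ref{curve}, we conclude that $v_T=s+m\ell_z$ on $\Lambda$.

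Choose a small $x\in\Lambda\setminus V$, so that $1\le\ell_z(x)<\infty$. Then $v_T(px)=v_T(x)+1$ by \eqref{e2}. On the other hand $\ell_z(px)\geq\ell_z(x)+1$, because $p$ times an endomorphism lifts across a square-zero ideal killed by $p$. Hence $m=1$.

It remains to show that $v_T(x)>s$ implies $x\in\Lambda$. Since $m=1$, the map $j$ sends the residue disc of $\bar z$ onto the disc $\{v_T>s\}$. So $x=j(z')$ in $G_T$ for some $z'$ reducing to $\bar z$. Then $j(E_{-x}z')=0$, and thus $z'=E_xz$. This gives $\ell_z(x)=\ell_{z'}(f)>0$, so $x\in\Lambda^\vee$.
\end{proof}

\subsection{The functional equation}

\begin{thm}\label{main}
We have $\ell_z+\widehat{\ell_z}=v_T$ on $\V$. In particular, Theorem \ref{A} holds.
\end{thm}

\begin{proof}
By \eqref{coset}, $v_T=R1_T$ on $\V\setminus V$. As $0\le\ell_z\le v_T$ and $\ell_z$ is supported on $\Lambda^\vee$, it is square integrable. Consider
\[
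D:=\min\{v_T,s\}-\widehat{\ell_z}.
\]
The first term is $\Lambda$-invariant, since $v_T\geq s$ on $\Lambda$. The second is $\Lambda$-invariant, since $\ell_z$ is supported on $\Lambda^\vee$.

By Proposition \ref{trunc}, $D=R1_T-\ell_z-\widehat{\ell_z}$ as distributions. The lattice $T$ is self-dual and $\ell_z$ is even. So Theorem \ref{four} (ii) gives $\widehat D=D$. Hence $D$ is $\Lambda$-invariant and supported on $\Lambda^\vee$. Since $\Lambda^\vee\subsetneq\Lambda$, we obtain $D=0$.
\end{proof}

\begin{rem}
As a check, suppose that $T\cap\V$ is self-dual of rank $n-2$, so that $z$ is a canonical lifting. On the orthogonal plane, Gross's formula gives $\ell_z(x)=(1+v(Q(x)))/2$ for integral $x$. The values of $\ell_z+\widehat{\ell_z}$ on this plane are then
\[
\dots,\quad\frac{p^{-1}}{p^2-1},\quad\frac{p}{p^2-1},\quad1+\frac{p}{p^2-1},\quad\dots
\]
They form an orbit of $r\mapsto\min\{p^2r,r+1\}$, as required by the Lubin--Tate series $pt+t^{p^2}$.
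\end{rem}

\section{The extension of Weil representations}\label{weil}

In the Weil representations $\omega$ on $\cS(V)$ and $\cS'(\V)$, the element $n(b)$ acts by $\psi(bQ)$. The element $m(a)$ acts by dilation times a scalar, which is the same for both spaces. The element $w$ acts by $\cF$ on $\cS(V)$ and by $-\cF$ on $\cS'(\V)$, as the Hasse invariants are opposite.

Conjugation gives an action of $\SL_2(\Qp)$ on operators $\cS(V)\to\cS'(\V)$. On their kernels it is the Weil representation of $U$. Theorem \ref{four} (ii) and the identity $[ax,y]=[x,ay]$ give
\begin{equation}\label{two}
w\cdot R=-R,\qquad m(a)\cdot R=R.
\end{equation}
For $b\in\Qp^\times$ put $w_b=m(b)w$ and $\gamma_b=n(b)w_b$. Then $\gamma_b^3=\pm1$, and $\gamma_b$ acts on $\mathbb{P}^1(\Qp)$ by $\infty\mapsto b\mapsto0\mapsto\infty$.

\begin{lem}\label{three}
We have $(1+\gamma_b+\gamma_b^2)\cdot R=0$.
\end{lem}

\begin{proof}
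Let $U_0\subset U^0$ be the kernel of $(x,y)\mapsto x-y$. By Theorem \ref{four}, the measure $\widetilde v\,du$ is its own Fourier transform. It is $U_0$-invariant with support $U^0$. Hence $U^0\subset U_0^\perp$, and the measure is invariant under $(U^0)^\perp$. But $\widetilde v$ is infinite exactly on $U_0$, so $(U^0)^\perp\subset U_0$. Thus $U^0=U_0^\perp$.

We can therefore work with functions on the quadratic space $\overline U=U_0^\perp/U_0$. There $w_b$ acts by $-\cF_b$, where $\cF_b$ is the unitary Fourier transform for $\psi(b[\,,\,])$. By \eqref{two}, $\cF_b\widetilde v=\widetilde v$.

By Lemma \ref{norm} (i), the sets $\{\widetilde v\geq r\}$ form a chain of lattices in $\overline U$. So $\widetilde v=\sum_Mc_M1_M$, where $M$ runs over this chain and $c_M>0$. Such an expression is unique: its lattices are the superlevel sets, and its coefficients are the jumps. Write $M^*$ for the dual of $M$ under $b[\,,\,]$. Applying $\cF_b$ gives a second such expression, with lattices $M^*$. Hence the chain is stable under duality, and $\cF_b$ exchanges the terms of $M$ and $M^*$. Put
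\[
D_b=\sum_{M\subsetneq M^*}c_M1_M+\frac12\sum_{M=M^*}c_M1_M.
\]
Then $\widetilde v=(1-w_b)D_b$. The function $D_b$ is even, and it is fixed by $n(b)$ because $p$ is odd. So $\widetilde v=(1-\gamma_b^{-1})D_b$, and the assertion follows.
\end{proof}

\begin{thm}\label{ext}
Assertions (ii) and (iii) of Theorem \ref{B} hold.
\end{thm}

\begin{proof}
(ii): For distinct points of $\mathbb{P}^1(\Qp)$, define $\{g\infty,g0\}=g\cdot R$. Put $\{\alpha,\alpha\}=0$. By \eqref{two}, this symbol is well defined and antisymmetric. Every triple of distinct points is $\SL_2(\Qp)$-equivalent to some $(\infty,0,b)$. So Lemma \ref{three} gives
\[
\{\alpha_1,\alpha_2\}+\{\alpha_2,\alpha_3\}=\{\alpha_1,\alpha_3\}.
\]
Thus $c(g)=\{\infty,g\infty\}$ is a cocycle, with $c(n(b))=0$ and $c(w)=R$. The formula
\[
g(\xi,\phi)=\big(\omega(g)\xi+c(g)\omega(g)\phi,\ \omega(g)\phi\big)
\]
defines an action of $\Mp_2(\Qp)$ on $\cS'(\V)\oplus\cS(V)$. It has the stated form on the generators $n(b)$ and $w$.

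We next prove the exactness. The kernel of $\cW_z\to\cS(V)$ is $\cS(\V)$ by definition. For a lattice $M\subset V$ and $r\geq1$, the set $\{x\in\V\mid v_M(x)\geq r\}$ is an open subgroup. By \eqref{e1} it contains no line, so it is a lattice. For $y_0\in V$ put
\[
\xi_r(x)=\max\{v_M(x-y_0)-r,0\}.
\]
By \eqref{coset}, the pair $(\xi_r,1_{y_0+M})$ lies in $\cW_z$. This gives the surjectivity.

It remains to show that $\cW_z$ is stable. Fix $b$. The space $\cW_z$ is spanned by $\cS(\V)$ and by the pairs $(\xi_r,1_{y_0+M})$ for which $\psi(bQ)$ is constant on $y_0+M$. We may take each $r$ as large as we wish. As $r$ grows, the compact sets $\{x\mid v_M(x-y_0)\geq r\}$ decrease to $\V\cap(y_0+M)$. So for large $r$, the function $\psi(bQ)$ takes the same constant value on the support of $\xi_r$. Then $n(b)$ acts on the pair by a scalar.

For $w$, let $(\xi,\phi)\in\cW_z$. By Theorem \ref{four} (ii), the locally integrable function $R\widehat\phi-\widehat\xi$ is the Fourier transform of the lattice-invariant function $R\phi-\xi$. So it has compact support. It differs from $R\widehat\phi$ by $-\widehat\xi$, which is lattice-invariant. Hence $w(\xi,\phi)\in\cW_z$.

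(iii): By Theorem \ref{main}, $\ell_z-R1_T=-\widehat{\ell_z}$. So the pair lies in $\cW_z$ and is fixed by $w$. Both components are supported where $Q$ is integral, so it is also fixed by $n(\Zp)$. These elements generate $\SL_2(\Zp)$.
\end{proof}

\section{Arithmetic intersection on the Rapoport--Zink spaces}\label{arith}

Let $N\subset\V$ be a non-degenerate integral $\Zp$-lattice of rank less than $n$, and put $\cZ(N)=\bigcap_{x\in N}\cZ(x)$. For $N=\Zp x_0$ with $v(Q(x_0))=1$, this is the Rapoport--Zink space of almost self-dual level, modulo $p^{\mathbb{Z}}$ \cite{Ok}. The special divisors on $\cZ(N)$ are the restrictions of $\cZ(x+\mu)$, for $x\in N^\perp$ and $\mu\in N^\vee/N$. For a horizontal curve $z$ on $\cZ(N)$, put $\ell_{z,\mu}(x)=\ell_z(x+\mu)$.

\begin{thm}\label{level}
For every $\mu\in N^\vee/N$ and almost every $x\in N^\perp$, we have
\[
\ell_{z,\mu}(x)+\frac1{\sqrt{[N^\vee:N]}}\sum_{\nu\in N^\vee/N}\psi([\mu,\nu])\,\widehat{\ell_{z,\nu}}(x)=\int_{T_z}\kappa([x+\mu,y])\,dy.
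\]
Here the Fourier transform is taken on $N^\perp$.
\end{thm}

\begin{proof}
Every element of $N$ lifts to $z$, so $\ell_z$ is $N$-invariant. Its support is the integral lattice $\Lambda^\vee\supset N$, which lies in $N^\perp\oplus N^\vee$. As $\vol(N)=[N^\vee:N]^{-1/2}$, the second term on the left equals $\widehat{\ell_z}(x+\mu)$. Since $N\subset V$, we have $x+\mu\notin V$ for almost every $x$. Now apply Theorem \ref{main}.
\end{proof}

\begin{thm}\label{cycle}
Assertions (ii) and (iii) of Theorem \ref{C} hold.
\end{thm}

\begin{proof}
(ii): Combine Theorem \ref{main} with Proposition \ref{vert}.

(iii): All the functions involved are even and square integrable. Put $I=P\Int_Y$, so that $\Int_Y=\Int_Y^0+I$. Applying $P$ to (ii) gives
\[
I=P(\Theta_Y-\cF\Int_Y^0)-P\cF I.
\]
By iteration, it suffices to show that $(P\cF)^kI\to0$.

On even functions, $P'=\cF P\cF$ is an orthogonal projection, and $(P\cF)^2=PP'$. By von Neumann's theorem on alternating projections, $(PP')^k$ converges strongly to the projection onto the intersection of the two images. A function in this intersection is fixed by $n(p^{-1}\Zp)$ and by $wn(p^{-1}\Zp)w^{-1}$. These subgroups generate $\Mp_2(\Qp)$. The function is therefore fixed by every $n(b)$, so it is supported on the null set $Q=0$. Hence the intersection is zero.
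\end{proof}

\end{document}
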